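\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Double covers and Ulrich line bundles]{Double covers and Ulrich line bundles\\ on geometrically ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J60; Secondary 14J26, 14H60}
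\keywords{Ulrich bundle, geometrically ruled surface, hyperelliptic curve.}

\begin{document}

\begin{abstract}
Aprodu, Casnati, Costa, Mir\'o-Roig and Teixidor i Bigas proved that, when $-g\le e<0$ and $(a-1)e$ is even, some geometrically ruled surface of genus $g$ and invariant $e$ carries Ulrich line bundles for the polarizations of degree $a$ on the fibres. We give a short proof by exhibiting such a surface. It is defined by the direct image of a sum of Weierstrass points under an \'etale double cover of hyperelliptic curves. The same surface serves for all admissible polarizations, and the proof needs neither degenerations nor moduli of rank two bundles.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $\cF$ on a surface $S$ with a very ample divisor $h$ is \emph{Ulrich with respect to $\cO_S(h)$} if $\cF(-h)$ and $\cF(-2h)$ have no cohomology. Equivalent definitions, and the link with determinantal formulas for Chow forms, can be found in \cite{ESW}.

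We are concerned with Ulrich line bundles on a geometrically ruled surface $\pi\colon S=\bP(\cE)\to C$, where $C$ is a curve of genus $g$. As in \cite[Section V.2]{Ha}, the rank two bundle $\cE$ is taken to be \emph{normalized}: it has a non-zero section, while $\cE(\fv)$ has none if $\deg(\fv)<0$. The \emph{invariant} of $S$ is then $e=-\deg(\cE)$, and $e\ge -g$ by a theorem of Nagata \cite{Na}. Divisor classes on $S$ are written $aC_0+\fb f$, where $\cO_S(C_0)=\cO_{\bP(\cE)}(1)$ and $\fb f=\pi^*\fb$.

Let $h=aC_0+\fb f$ be very ample. For $e>0$, Aprodu, Costa and Mir\'o-Roig showed that Ulrich line bundles exist exactly when $a=1$ \cite[Theorem 2.1]{ACM}. With Casnati and Teixidor i Bigas, they later showed that such bundles always exist when $(a-1)e=0$, and never when $(a-1)e$ is odd \cite[Section 2]{ACCMT}. This leaves the following problem, which is Question 1.2 of \cite{ACCMT}.

\begin{question}
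Suppose that $-g\le e<0$ and $a\ge2$. If the surface may be chosen freely among those with invariants $g$ and $e$, is the parity of $(a-1)e$ the only obstruction to the existence of an Ulrich line bundle?
\end{question}

The affirmative answer is the main result, Theorem B, of \cite{ACCMT}. The purpose of this note is to prove it more simply.

\medbreak
\noindent{\bf Theorem.}
{\it Let $g$ and $e$ be integers with $-g\le e<0$. There is a geometrically ruled surface $S$ of invariant $e$ over a curve of genus $g$ with the following property. For every very ample divisor $h=aC_0+\fb f$ with $\frac{(a-1)e}{2}\in\ZZ$, the surface $S$ supports an Ulrich line bundle with respect to $\cO_S(h)$.}
\medbreak

Recall that, for any $a\ge1$, the divisor $aC_0+\fb f$ is very ample when $\deg(\fb)\gg0$. The statement is slightly stronger than the original one: $S$ is chosen independently of $a$, and we allow any characteristic other than $2$.

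Two things must be achieved at once. The bundle $\cE$ has to be normalized of degree $-e$, and a twist of $S^{a-1}\cE$ has to have no cohomology. For even $e$, the proof in \cite{ACCMT} relies on the stratification of the moduli space of bundles by Segre invariants \cite{RT}. For odd $e$, it degenerates $C$ to a chain of $g$ elliptic curves, controls the subbundles of a bundle glued along the chain, and combines Atiyah's results \cite{At} with limit linear series.

Here we take $\cE=\rho_*\cO_\Gamma(P)$, where $\rho\colon\Gamma\to C$ is an \'etale double cover, $\Gamma$ is hyperelliptic, and $P$ is a sum of $-e$ Weierstrass points. Both requirements become statements about divisors on $\Gamma$, and both follow from one fact: a function on $\Gamma$ with odd order at a Weierstrass point has at least $2g$ poles. They are checked in Sections \ref{sBundle} and \ref{sUlrich} respectively, with no distinction between even and odd $e$. The argument of \cite{ACCMT} also gives Ulrich line bundles on \emph{general} ruled surfaces. This is not needed for the Theorem, but we recover it from our example in Section \ref{sGeneral}.

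The ingredients are classical. Direct images of line bundles under \'etale covers were used by Oda \cite{Od} on elliptic curves, and by Mumford \cite{Mu1} to describe orthogonal bundles of rank two. Kim \cite{Ki} studies their role in the stability of symmetric powers. The cover $\rho$ is well known (see for instance \cite[Section 3.2]{BO}), as are Lemmas \ref{lPoles} and \ref{lTheta}, whose short proofs are included. The passage from $S^{a-1}\cE$ to Ulrich line bundles comes from \cite{ACM} and \cite[Proposition 2.2]{ACCMT}. Our contribution is the choice of $\cE$ and the verification of its two properties.

\medbreak
{\bf Notation:}
The ground field $k$ is algebraically closed of characteristic different from $2$. Curves and surfaces are smooth, projective and connected. Linear equivalence is denoted by $\sim$, and poles are counted with multiplicity.

\section{Normalized bundles from double covers}
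\label{sBundle}

In this section we construct the curve $C$ and the bundle $\cE$, and we compute the invariant of $\bP(\cE)$. Put $s:=-e$, so that $1\le s\le g$.

Choose non-zero elements $c_1,\dots,c_{2g}\in k$ with distinct squares, and let $\Gamma$ be the smooth projective model of
$$
y^2=\prod_{i=1}^{2g}(x^2-c_i^2).
$$
The double cover $x\colon\Gamma\to\bP^1$ is ramified exactly at the $4g$ points
$$
p_i:=(c_i,0),\qquad q_i:=(-c_i,0),\qquad 1\le i\le 2g,
$$
so $\Gamma$ has genus $2g-1$. We call them the \emph{Weierstrass points}, also when $g=1$. If $H$ is the fibre over $x=0$, then $2w\sim H$ for every Weierstrass point $w$.

The involution $\sigma(x,y):=(-x,-y)$ has no fixed points. Indeed, a fixed point would lie over $x=0$ or over $x=\infty$. There the function $y$, respectively $y/x^{2g}$, is finite and non-zero, and $\sigma$ changes its sign. Hence
$$
\rho\colon\Gamma\longrightarrow C:=\Gamma/\langle\sigma\rangle
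$$
is an \'etale double cover, and $C$ has genus $g$ by the Hurwitz formula. Note that $H$ and the divisors $p_i+q_i$ are fibres of $\rho$. We set
$$
P:=p_1+\dots+p_s,\qquad Q:=\sigma^*P=q_1+\dots+q_s,\qquad \cE:=\rho_*\cO_\Gamma(P).
$$

\begin{lemma}
\label{lPoles}
A non-zero rational function $\varphi$ on $\Gamma$ with odd order at some Weierstrass point has at least $2g$ poles.
\end{lemma}
\begin{proof}
Non-zero elements of $k(x)$ have even order at the Weierstrass points, so $\varphi$ is not invariant under $\iota(x,y):=(x,-y)$. Let $d$ be its number of poles. For general $\lambda\in k$, the function $\psi:=1/(\varphi-\lambda)$ has $d$ poles, none of them a Weierstrass point. Then $\psi-\psi\circ\iota$ is non-zero, has at most $2d$ poles, and vanishes at the $4g$ Weierstrass points. Thus $2d\ge4g$.
\end{proof}

\begin{proposition}
\label{pNormalized}
The rank two bundle $\cE$ is normalized of degree $s$. In particular, $\bP(\cE)$ has invariant $e$.
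\end{proposition}
\begin{proof}
We have $\chi(\cE)=\chi(\cO_\Gamma(P))=s+2(1-g)$, so $\deg(\cE)=s$ by Riemann--Roch. The projection formula gives
$$
H^0\big(C,\cE(\fv)\big)=H^0\big(\Gamma,\cO_\Gamma(P+\rho^*\fv)\big)
$$
for every divisor $\fv$ on $C$. In particular $\cE$ has a non-zero section.

Suppose that $\deg(\fv)<0$ and that $P+\rho^*\fv\sim D$ with $D$ effective. Then $\deg(D)\le s-2$. Applying $\sigma$ gives $Q+\rho^*\fv\sim\sigma^*D$, so there is a rational function $\varphi$ with
$$
\operatorname{div}(\varphi)=(P+\sigma^*D)-(Q+D).
$$
Since $\deg(D)<s$, there is an index $i\le s$ such that $D$ contains neither $p_i$ nor $q_i$. Then $\varphi$ has a simple zero at $p_i$. But $\varphi$ has at most $\deg(Q+D)\le 2s-2<2g$ poles, contradicting Lemma \ref{lPoles}.
\end{proof}

\section{Ulrich line bundles and theta characteristics}
\label{sUlrich}

In this section we show that a suitable twist of $S^n\cE$ has no cohomology when $ns$ is even, and we deduce the Theorem. The vanishing comes from the non-effective theta characteristics of $\Gamma$ (cf.\ \cite[Chapter IIIa, Section 6]{Mu2}).

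\begin{lemma}
\label{lTheta}
If $W$ is a sum of $2g$ distinct Weierstrass points, then $h^0\big(\Gamma,\cO_\Gamma(W-H)\big)=0$.
\end{lemma}
\begin{proof}
Write $W=W'+w$ with $w$ a point of $W$, so that $W-H\sim W'-w$. If this class contains an effective divisor $D$, then $D+w-W'$ is the divisor of a function with at most $2g-1$ poles. As $\deg(D)=2g-2$, one of the $2g-1$ points of $W'$ is not in $D$. The function has a simple pole there, contradicting Lemma \ref{lPoles}.
\end{proof}

\begin{proposition}
\label{pVanishing}
Let $n\ge0$ be an integer with $ns$ even, and put $d:=g-1-ns/2$. For general $\fu\in\Pic^d(C)$, the bundle $(S^n\cE)(\fu)$ has no cohomology.
\end{proposition}
\begin{proof}
The bundle $(S^n\cE)(\fu)$ has slope $ns/2+d=g-1$, hence Euler characteristic zero. It is therefore enough to show that its pull-back to $\Gamma$ has no non-zero sections.

Since $\Gamma\times_C\Gamma$ is the disjoint union of the graphs of the identity and of $\sigma$, we have $\rho^*\cE\cong\cO_\Gamma(P)\oplus\cO_\Gamma(Q)$. Thus
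$$
\rho^*\big((S^n\cE)(\fu)\big)\cong\bigoplus_{j=0}^n\cO_\Gamma(D_j+\rho^*\fu),\qquad D_j:=jP+(n-j)Q.
$$
For each $j$, the vanishing of $h^0\big(\Gamma,\cO_\Gamma(D_j+\rho^*\fu)\big)$ is an open condition on $\fu$. As $\Pic^d(C)$ is irreducible, it suffices to satisfy these $n+1$ conditions one at a time.

Fix $j$. Using $2w\sim H$ to reduce the coefficients of $D_j$ modulo $2$, we get
$$
D_j\sim B+mH,\qquad B\in\{0,\ P,\ Q,\ P+Q\},\quad m\in\ZZ.
$$
Since $\deg(D_j)=ns$ is even, $\deg(B)=2r$ for an integer $r$ with $0\le r\le s\le g$. The points of $B$ have indices at most $g$, so
$$
W:=B+\sum_{i=g+1}^{2g-r}(p_i+q_i)
$$
is a sum of $2g$ distinct Weierstrass points. Now $W-B-(m+1)H$ is an integral combination of fibres of $\rho$. It therefore equals $\rho^*\fu$ for a divisor $\fu$ of degree $g-r-m-1=d$. For this divisor $D_j+\rho^*\fu\sim W-H$, and Lemma \ref{lTheta} gives the required vanishing.
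\end{proof}

We can now prove the Theorem of the introduction, in explicit form.

\begin{theorem}
\label{tMain}
The ruled surface $S:=\bP(\cE)$ over the genus $g$ curve $C$ has invariant $e$. If $h=aC_0+\fb f$ is very ample and $(a-1)e$ is even, then
$$
\cL:=\cO_S\big((2a-1)C_0+(\fb+\fu)f\big)
$$
is Ulrich with respect to $\cO_S(h)$ for general $\fu\in\Pic^{g-1+(a-1)e/2}(C)$.
\end{theorem}
\begin{proof}
The first assertion is Proposition \ref{pNormalized}. The line bundle $\cL(-2h)$ has degree $-1$ on the fibres of $\pi$. All its direct images vanish, so it has no cohomology. The line bundle $\cL(-h)=\cO_S((a-1)C_0+\fu f)$ has direct image $(S^{a-1}\cE)(\fu)$ and no higher direct images, because $a-1\ge0$. Hence
$$
H^i\big(S,\cL(-h)\big)=H^i\big(C,(S^{a-1}\cE)(\fu)\big)=0
$$
for all $i$, by Proposition \ref{pVanishing}.
\end{proof}

\section{Ulrich line bundles on general ruled surfaces}
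\label{sGeneral}

We close by deducing the generic existence statements of \cite[Section 3]{ACCMT}. From now on $C$ and $\cE$ are allowed to vary. A non-zero section of a normalized bundle vanishes nowhere, so every normalized bundle of degree $s=-e$ is an extension
\begin{equation}
\label{seqExtension}
0\longrightarrow\cO_C\longrightarrow\cE\longrightarrow\cN\longrightarrow0,\qquad \cN\in\Pic^s(C).
\end{equation}

\begin{corollary}
Let $-g\le e<0$ and $a\ge2$, with $(a-1)e$ even. Let $C$ be a general curve of genus $g$, or any curve of genus $g$ if $e$ is even. For general $\cN$ and a general extension \eqref{seqExtension}, the bundle $\cE$ is normalized and $\bP(\cE)$ supports an Ulrich line bundle for every very ample divisor $aC_0+\fb f$.
\end{corollary}
\begin{proof}
Put $d:=g-1+(a-1)e/2$. Consider a family of pointed curves of genus $g$ over an irreducible variety $T$, with relative Picard varieties $\Pic^i_T$. Since $h^0(\cN^{-1})=0$ and $h^1(\cN^{-1})=g-1+s$, the extensions \eqref{seqExtension} on its members are parametrized by the total space $V$ of a vector bundle over $\Pic^s_T$. In particular $V$ is irreducible.

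Let $V'\subseteq V$ be the locus where $\cE$ is normalized. Let $V''\subseteq V$ be the locus where $(S^{a-1}\cE)(\fu)$ has no cohomology for some $\fu$ of degree $d$. Both are open by semicontinuity, because $V\times_T\Pic^{-1}_T\to V$ is a closed map and $V\times_T\Pic^d_T\to V$ is an open map. The proof of Theorem \ref{tMain} produces Ulrich line bundles at every point of $V'\cap V''$.

By the irreducibility of the moduli space of curves \cite{DM}, the family can be chosen to contain every curve of genus $g$. Then $V'\cap V''$ is non-empty by Propositions \ref{pNormalized} and \ref{pVanishing}. It is thus dense in the general fibre of $V\to T$, which settles the case of a general curve.

If $e$ is even and $C$ is arbitrary, let $T$ be a point. Over any curve of genus $g$, every invariant in the range $-g\le e<0$ is attained by a ruled surface \cite[Exercise V.2.5]{Ha}, so $V'\ne\emptyset$. For $V''$ we use a split bundle, as in \cite{ACCMT}. If $A_1$ and $A_2$ are disjoint effective divisors of degree $s/2$, then $\cO_C(A_1)\oplus\cO_C(A_2)$ has a nowhere vanishing section, so it occurs in $V$. Its $(a-1)$-th symmetric power, twisted by a general $\fu$ of degree $d$, is a sum of non-effective line bundles of degree $g-1$. Hence $V''\neq\emptyset$, and $V'\cap V''$ is dense in $V$.
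\end{proof}

\end{document}
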